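\documentclass{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\zf}{\mathfrak{z}}
\DeclareMathOperator{\dlog}{dlog}
\renewcommand{\Im}{\operatorname{Im}}
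\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Torsion at large $N$]{Adjoint Reidemeister torsions exceeding the entropy of wrapped M5-branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the assumption, used to derive black hole entropy from $N$ M5-branes wrapped on a closed hyperbolic 3-manifold, that the geometric $\SL_N(\Cbb)$-representation has the dominant adjoint Reidemeister torsion at large $N$. It fails for at least half of the Dehn fillings of every cusped hyperbolic 3-manifold, and it can fail even among the Galois conjugates of the geometric representation. We also construct a hyperbolic homology sphere on which the logarithm of the torsion grows exponentially in $N$, instead of as $N^3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ever since Strominger and Vafa recovered the entropy of a black hole from bound states of branes \cite{SV}, microstate counting has been a source of precise mathematical predictions. For magnetically charged black holes in $\mathrm{AdS}_4$ the count is a twisted index of a 3D supersymmetric theory \cite{BHZ}. When that theory comes from $N$ M5-branes wrapped on a closed hyperbolic 3-manifold $\M$, the 3D-3D correspondence \cite{DGG} writes the index as a power sum of adjoint Reidemeister torsions over the irreducible $\SL_N(\Cbb)$-characters of $\M$. Gang, Kim and Pando Zayas \cite{GK,GKP} found that the terms given by the hyperbolic structure reproduce the Bekenstein--Hawking entropy, including its factor $N^3$.

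In this paper, we study the other terms. The derivation assumes that they do not outgrow the geometric ones, and Gang, Kim and Yoon \cite[\S 6]{GKY} asked for a proof or a disproof of this assumption. Call an irreducible representation $\rho:\pi_1(\M)\to \SL_N(\Cbb)$ \emph{regular} if the homology $H_\ast(\M;\gf_\rho)$ with adjoint coefficients vanishes, so that the torsion $\Tor(\M;\gf_\rho)$ is defined. Regular characters are isolated, hence finite in number, and we put
\[ \E_N(\M)=\max_{\rho\ \mathrm{regular}} \log|\Tor(\M;\gf_\rho)|. \]
To leading order in $N$, the assumption reads as follows.

\begin{conjecture}\label{conj:intro}
For every closed oriented hyperbolic 3-manifold $\M$ we have
\[ \lim_{N\to\infty}\frac{\E_N(\M)}{N^3}=\frac{\vol(\M)}{3\pi}. \]
\end{conjecture}

The analogous statement for the classical action is true: the geometric representation has the largest volume \cite{BBI}. We show that Conjecture \ref{conj:intro} is nevertheless false, and that counterexamples are common.

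\begin{theorem}\label{thm:dense}
Let $M$ be an oriented hyperbolic 3-manifold of finite volume with $r\geq1$ cusps, and fix a Euclidean cross-section of each cusp. Among the $r$-tuples of slopes of length at most $L$, consider those whose Dehn filling $\M$ is hyperbolic and satisfies
\[ \liminf_{N\to\infty}\frac{\E_N(\M)}{N^3}>\frac{\vol(\M)}{3\pi}. \]
The lower limit of their proportion as $L\to\infty$ is at least $1-2^{-r}$.
\end{theorem}

One may try to repair the conjecture by changing the constant, by excluding Haken manifolds, or by keeping only the Galois conjugates of the geometric representation. None of these works.

\begin{theorem}\label{thm:unbounded}
Let $K>0$.
\begin{enumerate}
\item[(a)] For all large $q$, the $(4+1/q)$-surgery $\M_q$ on the figure-eight knot, a non-Haken hyperbolic manifold of volume less than $2.03$, satisfies
\[\liminf_{N\to\infty} \E_N(\M_q)/N^3>K.\]
\item[(b)] There are a closed hyperbolic 3-manifold $\M$ and a Galois conjugate $\rho$ of its holonomy, lifted to $\SL_2(\Cbb)$, such that $\Sym^{N-1}\rho$ is regular for all $N$ and
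\[ \lim_{N\to\infty}\frac{1}{N^3}\log|\Tor(\M;\gf_{\Sym^{N-1}\rho})|>K\cdot\vol(\M). \]
\end{enumerate}
\end{theorem}

Finally, even the power $N^3$ is wrong in general.

\begin{theorem}\label{thm:exp}
There are a closed hyperbolic integral homology sphere $\M$ and a constant $c>0$ such that $\E_N(\M)\geq c\cdot 6^N$ for all large $N$.
\end{theorem}

The number $\E_N(\M)$ is, up to $O(\log N)$, the exponential growth rate of the twisted index in the genus. We explain in Section \ref{sec:survey} what the theorems do and do not imply about the index.

Theorems \ref{thm:dense} and \ref{thm:unbounded} rely on an extension of M\"uller's asymptotic formula \cite{Mu} to representations other than the holonomy. Dehn filling was used earlier to carry M\"uller's formula to the complete structure of a cusped manifold, by Menal-Ferrer and Porti \cite{MP} and then in \cite{Pa,BDHP}. We combine that idea with a normal family argument and with a rigidity lemma of the kind found in \cite{NZ,Ch,BFGKR,Gu}. Theorem \ref{thm:exp} is independent of the other two. It comes from an explicit family of representations of a toroidal homology sphere, together with a hyperbolization theorem of Auckly, Kim, Melvin and Ruberman \cite{AKMR}.

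The rest of the paper runs as follows. Section \ref{sec:survey} reviews the twisted index at large $N$. In Section \ref{sec:torsion}, we compute the growth of the torsion for a Dehn filling. We prove Theorems \ref{thm:dense} and \ref{thm:unbounded} in Section \ref{sec:cubic} and Theorem \ref{thm:exp} in Section \ref{sec:exp}. Section \ref{sec:further} lists some open problems.

\section{A brief survey on the twisted index at large $N$}\label{sec:survey}

For a closed 3-manifold $\M$, the 3D-3D relation for the twisted index in genus $g$ is \cite{GKP,BGP,GKY}
\begin{equation}\label{eqn:index}
\mathcal{I}_N(\M,g)=\sum_{[\rho]}\big(a_N\cdot\Tor(\M;\gf_\rho)\big)^{g-1},\qquad a_N=\frac{|\mathrm{Hom}(\pi_1(\M),\Zbb_N)|}{N}.
\end{equation}
Here characters are taken up to twisting by $\mathrm{Hom}(\pi_1(\M),\Zbb_N)$, and we sum over the regular ones, for which the summand is defined. The holographic prediction for $g>1$ is
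\begin{equation}\label{eqn:BH}
\frac{1}{g-1}\log|\mathcal{I}_N(\M,g)|=\frac{\vol(\M)}{3\pi}N^3+o(N^3).
\end{equation}

Its right-hand side arises as follows. Let $V_j=\Sym^{2j}\Cbb^2$, a representation of $\PSL_2(\Cbb)$. Through $\Sym^{N-1}$ we have $\mathfrak{sl}_N=V_1\oplus\cdots\oplus V_{N-1}$. If $\rho:\pi_1(\M)\to\PSL_2(\Cbb)$ makes every $V_j$ acyclic, we write
\[ S(\rho)=\lim_{j\to\infty}\frac{\pi}{j^2}\log|\Tor(\M;V_j)| \]
when the limit exists. If $\rho$ is also non-elementary and lifts to $\SL_2(\Cbb)$, then $\Sym^{N-1}\rho$ is regular and
\begin{equation}\label{eqn:cubic}
\log|\Tor(\M;\gf_{\Sym^{N-1}\rho})|=\frac{S(\rho)}{3\pi}N^3+o(N^3).
\end{equation}

\begin{theorem}[{\cite[Corollary 1.2]{Mu}}]\label{thm:muller}
The holonomy $\rho_\hyp$ of a closed oriented hyperbolic 3-manifold $\M$ makes every $V_j$, $j\geq1$, acyclic, and $S(\rho_\hyp)=\vol(\M)$.
\end{theorem}

The largest term of \eqref{eqn:index} can be read off from the index. Indeed, if $z_\rho$ denotes $a_N\Tor(\M;\gf_\rho)$, then $\sum_{g\geq1}\mathcal{I}_N(\M,g)x^{g-1}=\sum_{[\rho]}(1-z_\rho x)^{-1}$. No pole cancels in this sum, so
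\begin{equation}\label{eqn:limsup}
\limsup_{g\to\infty}\frac{1}{g-1}\log|\mathcal{I}_N(\M,g)|=\E_N(\M)+\log a_N,
\end{equation}
and $\log a_N=O(\log N)$. Thus for the manifolds in our theorems, and for every large $N$, the left-hand side of \eqref{eqn:BH} exceeds the predicted value by at least a fixed multiple of $N^3$ in infinitely many genera.

\begin{remark}\label{rmk:fixed}
We do not disprove \eqref{eqn:BH} for the full sum with $g$ fixed and $N\to\infty$. For our manifolds it could hold only if terms far larger than the geometric one cancelled almost completely.

If the sum is restricted to the Galois orbit of the geometric character, then \eqref{eqn:BH} does fail in a fixed genus. The orbit has at most $d$ elements, with $d$ independent of $N$. By Newton's identities, $\max_{k\leq d}|\sum z_\rho^k|^{1/k}\geq c_d\max|z_\rho|$ for some $c_d>0$. For the manifold in Theorem \ref{thm:unbounded}(b) with $K=1$, some $g\leq d+1$ therefore violates \eqref{eqn:BH} along infinitely many $N$.
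\end{remark}

\section{The Reidemeister torsion for a Dehn filling}\label{sec:torsion}

\subsection{Definitions}

\subsubsection{Torsion}
We refer to \cite{Mi,Po} for the torsion and its multiplicativity. Only absolute values will matter. We normalize the torsion so that a circle with holonomy $A$ has torsion $\det(A-1)^{-1}$. This agrees with \cite{GKP} and with the Fox calculus formula in \cite{GKY}, and is inverse to the convention of \cite{Mu}. All our spaces have Euler characteristic zero, so the basis of the coefficient module plays no role.

\subsubsection{Positive families}
Let $M$ be a compact oriented 3-manifold with boundary tori $T_1,\dots,T_r$ whose interior is hyperbolic of finite volume. Choose a basis $\mu_k,\lambda_k$ of $\pi_1(T_k)$ whose cusp shape $\tau_k$ has $\Im\tau_k>0$. Let $\mathcal{C}$ be the set of boundary components of the universal cover, and let $\pi_p\subset\pi_1(M)$ be the stabilizer of $p\in\mathcal{C}$.

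A \emph{positive family} consists of a simply connected complex manifold $U$ with a base point $o$, representations $\rho_t:\pi_1(M)\to\PSL_2(\Cbb)$, and $\rho_t$-equivariant maps $\zeta_t:\mathcal{C}\to\Pbb^1$, both holomorphic in $t\in U$, such that:
\begin{itemize}
\item $\rho_o$ is the holonomy of the complete structure;
\item some finite cover of $M$ has a geometric ideal triangulation whose tetrahedra, with vertices placed by $\zeta_t$, have shapes in the upper half-plane for all $t\in U$.
\end{itemize}
Let $u_k,v_k:U\to\Cbb$ be the logarithms, vanishing at $o$, of the multipliers of $\rho_t(\mu_k)$ and $\rho_t(\lambda_k)$ at the fixed point selected by $\zeta_t$.

\begin{lemma}\label{lem:basic}
For each $t\in U$, the group $\rho_t(\pi_p)$ either is a rank two lattice of parabolic elements or contains a loxodromic element. Moreover, $\rho_t$ is non-elementary.
\end{lemma}
\begin{proof}
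By continuity the dihedral angles around each edge add up to $2\pi$, so the vertex links are tori with similarity structures. If $\rho_t(\pi_p)$ has no loxodromic element, the structure is Euclidean and its holonomy is a lattice of translations.

Hence each $\zeta_t(p)$ is fixed by a parabolic or loxodromic element. Since $\zeta_t$ takes at least four values, $\rho_t$ preserves neither a point of $\mathbb{H}^3$ nor a pair of points of $\Pbb^1$. If it fixed a point of $\Pbb^1$, coning the faces to that point would show that the signed volumes of the tetrahedra add up to zero, contrary to positivity.
\end{proof}

In both cases of the lemma, the $\pi_1(T_k)$-invariants in $V_j$ form a line. It is spanned by $w_k=\xi_k^j$, where $\xi_k\in V_1=\mathfrak{sl}_2$ is the traceless part of a non-trivial element of $\rho_t(\pi_1(T_k))$. Locally, $w_k$ can be chosen holomorphic in $t$.

\subsubsection{The deformation space}\label{sec:NZ}
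We recall the following from \cite{Th,NZ}. The characters near the complete structure form a family over a polydisc $D\subset\Cbb^r$ centred at $0$, with coordinates $u_1,\dots,u_r$. A character determines each $u_k$ up to sign. The function $v_k/u_k$ is holomorphic, is even in each variable, and equals $\tau_k$ at $0$. The form $\sum(v_k\,du_k-u_k\,dv_k)$ is closed, so
\begin{equation}\label{eqn:F}
F(t)=\vol(M)+\frac14\Im\int_o^t\sum_{k=1}^r(v_k\,du_k-u_k\,dv_k)
\end{equation}
is pluriharmonic. If the slopes $\gamma_k=p_k\mu_k+q_k\lambda_k$ are long, the Dehn filling $M_\gamma$ is hyperbolic and its holonomy is the solution $u\in D$ of $p_ku_k+q_kv_k=2\pi i$. With $\ell_k$ the lengths of the cores,
\begin{equation}\label{eqn:NZ}
\vol(M_\gamma)=F(u)-\frac{\pi}{2}\sum_k\ell_k<\vol(M).
\end{equation}

Some finite cover of $M$ has a geometric ideal triangulation \cite{LST}, so the family over $D$ is positive once $D$ is small. Any positive family is, near $o$ and up to conjugation, pulled back from $D$. By analytic continuation, \eqref{eqn:F} defines a pluriharmonic function on all of $U$.

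\subsection{A rigidity lemma for all symmetric powers}

Fix a positive family, $t\in U$ and $j\geq1$. Let $\langle\cdot,\cdot\rangle$ be the invariant bilinear form on $V_j$. A class $\alpha\in H^1(M;V_j)$ has \emph{periods}
\[ \per_k:\pi_1(T_k)\to\Cbb,\qquad \per_k(g)=\langle\alpha(g),w_k\rangle, \]
which are homomorphisms. Suppose that the $k$-th cusp group is parabolic, with $\mu_k$ and $\lambda_k$ acting as $e^E$ and $e^{\tau E}$, $\tau\notin\Rbb$. Pairing the identity $(\mu_k-1)\alpha(\lambda_k)=(\lambda_k-1)\alpha(\mu_k)$ with a vector $x$ such that $Ex=w_k$ gives
\begin{equation}\label{eqn:parabolic}
\per_k(\lambda_k)=\tau\cdot\per_k(\mu_k).
\end{equation}

\begin{lemma}\label{lem:rigid}
If the image of each $\per_k$ lies in a real line of $\Cbb$, then $\alpha=0$.
\end{lemma}

That positive shapes force rigidity is an idea of Neumann--Zagier and Choi \cite{NZ,Ch}, extended to higher rank in \cite{BFGKR,Gu}. We give a direct proof of the form that we need, using the determinant coordinates of \cite{FG,GGZ}.

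\begin{proof}
Restriction to a finite cover is injective on cohomology and preserves the hypothesis, so we may assume that $M$ itself is triangulated. Put $N=j+1$ and $A=\Cbb[\epsilon]/(\epsilon^2)$, and write $\dlog (x(1+\epsilon y))=y$ for $x\in\Cbb^\times$, $y\in\Cbb$. Since $\rho_o$ lifts to $\SL_2(\Cbb)$, so does $\rho_t$. Viewing $V_j$ in $\mathfrak{sl}_N$, we obtain a representation
\[ \widetilde\rho=(1+\epsilon\alpha)\,\Sym^{N-1}\rho_t:\pi_1(M)\to\SL_N(A). \]

\emph{Step 1: flags.}
Regard $\Cbb^N$ as the binary forms of degree $N-1$, and a point $\zeta\in\Pbb^1$ as a linear form. Let $\mathcal{F}_\zeta$ be the flag whose $n$-dimensional member $\mathcal{F}^n_\zeta$ consists of the multiples of $\zeta^{N-n}$. The annihilator of $\mathcal{F}_\zeta^n$ consists of the multiples of $\zeta^n$, so the flags of distinct points are in general position. If $b_0+\dots+b_3=N-2$, the annihilator of $\bigoplus\mathcal{F}^{b_i}_{\zeta_i}$ is $\prod\zeta_i^{b_i}\cdot\Sym^1\Cbb^2$. Hence the four lines that the flags define in $\Cbb^N/\bigoplus\mathcal{F}^{b_i}_{\zeta_i}$ have the same cross-ratio as $\zeta_0,\dots,\zeta_3$.

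We claim that $\widetilde\rho(\pi_p)$ preserves a flag $\widetilde{\mathcal{F}}_p$ in $A^N$ reducing to $\mathcal{F}_{\zeta_t(p)}$, such that $\dlog$ of the character on each graded piece is a complex multiple of the period at $p$.

If $\rho_t(\pi_p)$ contains a loxodromic element, its $N$ characters on $\Cbb^N$ are distinct and $A^N$ splits into eigenlines. The logarithmic derivatives of the eigenvalues of $g$ are the diagonal entries of $\alpha(g)$. The diagonal part of $\alpha(g)$ is its component along the invariant vector $w$, which is proportional to $\per(g)$.

In the parabolic case, \eqref{eqn:parabolic} and the hypothesis give $\per=0$. Then $\alpha(\mu)\in w^\perp=(\mu-1)V_j$, and after subtracting a coboundary we have $\alpha(\mu)=0$ and $\alpha(\lambda)\in\Cbb w$. The matrix $w$ is nilpotent and preserves $\mathcal{F}_{\zeta_t(p)}$. This proves the claim. We choose the flags $\widetilde{\mathcal{F}}_p$ equivariantly.

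\emph{Step 2: two cochains.}
A \emph{decoration} over $p$ is a basis of $A^N$ of determinant $1$ adapted to $\widetilde{\mathcal{F}}_p$. Fix a reference decoration over each $p$. For a decoration $x$ over $p$, let $k_x(n)$ be $1/n$ times $\dlog$ of the ratio between the wedge of the first $n$ vectors of $x$ and that of the reference. Note that $k_x(N)=0$.

A \emph{simplex} is a tuple $(x_0,\dots,x_m)$ of decorations over vertices $p_0,\dots,p_m$ of one tetrahedron of the universal cover, with repetitions allowed. For $a\in\Zbb_{\geq0}^{m+1}$ with sum $|a|=N$, put $n_p=\sum_{p_i=p}a_i$. Let $\Delta_a$ be the determinant formed by the first $n_p$ reference vectors over each $p$, and let
\[ \delta_a=\dlog\Delta_a+\sum_{a_i>0}a_i\,k_{x_i}(n_{p_i}). \]
This number does not depend on the references, so it is $\pi_1(M)$-invariant.

For complex numbers write $x\wedge y=\Im(\bar xy)$ and $\Ar(x,y,z)=x\wedge y+y\wedge z+z\wedge x$. The function $\Ar$ is alternating and translation invariant. We write $b+01$ for the vector obtained from $b$ by adding $1$ in positions $0$ and $1$, and so on. Define a 2-cochain and a 3-cochain by
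\[ W=\sum_{|b|=N-2}\Ar(\delta_{b+01},\delta_{b+02},\delta_{b+12}),\qquad \Omega=\sum_{|b|=N-2}\Ar(P_b,Q_b,R_b), \]
where
\[ P_b=\delta_{b+01}+\delta_{b+23},\quad Q_b=\delta_{b+02}+\delta_{b+13},\quad R_b=\delta_{b+03}+\delta_{b+12}. \]
Expanding gives
\[ \Omega=\sum_{(k,i,i',l)}\ \sum_{|c|=N-1,\ c_k>0}\delta_{c+i}\wedge\delta_{c+i'}, \]
where $(k,i,i',l)$ runs over the even permutations of $(0,1,2,3)$. A term with $c_l>0$ cancels against the term for $(l,i',i,k)$. The terms with $c_l=0$ add up to $(-1)^{l+1}W$ of the face opposite to $x_l$. Therefore $\Omega=-dW$. In particular, $\Omega$ is alternating.

\emph{Step 3: the values of $\Omega$.}
Suppose that $p_0,\dots,p_3$ are distinct. Let $z_b\in A$ be the cross-ratio $\pm\Delta_{b+03}\Delta_{b+12}/(\Delta_{b+02}\Delta_{b+13})$. By Step 1 we have $z_b=z+\epsilon\dot z_b$, where $z$ is the corresponding cross-ratio of the points $\zeta_t(p_i)$. The Pl\"ucker relation gives $R_b-Q_b=\dot z_b/z$ and $P_b-Q_b=-\dot z_b/(1-z)$. Hence
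\begin{equation}\label{eqn:positive}
\Omega=-\frac{\Im z}{|z(1-z)|^2}\sum_b|\dot z_b|^2.
\end{equation}

If $p_0=p_1$ differs from $p_2$ and $p_3$, then $\delta_a$ is a function of $(a_0,a_1)$ plus a function of $(a_2,a_3)$. So $Q_b=R_b$ and $\Omega=0$. If all $p_i$ coincide, then all $\delta_a$ vanish and again $\Omega=0$.

Suppose finally that $p_0=p_1=p_2\neq p_3$. Put $y_x(n)=k_x(n+2)-k_x(n+1)$. With $n=b_0+b_1+b_2$, the triple $(P_b,Q_b,R_b)$ is a translate of $-(y_{x_2}(n),y_{x_1}(n),y_{x_0}(n))$. So $\Omega=-B(x_0,x_1,x_2)$, where
\[ B(x_0,x_1,x_2)=\sum_{n=0}^{N-2}\binom{n+2}{2}\Ar\big(y_{x_0}(n),y_{x_1}(n),y_{x_2}(n)\big). \]
Extend $B$ by zero to the triples which do not lie over a single vertex. It is an invariant cochain. We have shown that $-d(W+B)$ equals \eqref{eqn:positive} when the $p_i$ are distinct, and vanishes otherwise.

\emph{Step 4: Stokes' formula.}
Decompose $M$ into truncated tetrahedra and take the barycentric subdivision. In the universal cover, assign equivariantly to the barycentre of each cell a decoration over a boundary component meeting that cell. This pulls our cochains back to $M$. The underlying simplicial map has degree one onto each tetrahedron, and $W$ vanishes on $\partial M$. So the sum of \eqref{eqn:positive} over the oriented tetrahedra equals $-B[\partial M]$.

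For $g\in\pi_p$, Step 1 shows that $\chi_n(g)=y_{gx}(n)-y_x(n)$ is a complex multiple of $\per(g)$. On the corresponding torus, the $n$-th term of $B$ evaluates to a multiple of $\chi_n(\mu)\wedge\chi_n(\lambda)$. This is zero by hypothesis. As $\Im z$ has the same sign for all tetrahedra, every $\dot z_b$ vanishes.

The triple ratios of two faces and the $z_b$ supported on their common edge are coordinates on generic quadruples of flags modulo $\mathrm{PGL}_N(\Cbb)$ \cite[\S 9]{FG}. Each triple ratio is, up to sign, a monomial in the $z_b$ and $1-z_b$ \cite{GGZ}. Hence for each tetrahedron there is $\xi\in\mathfrak{sl}_N$ with $\widetilde{\mathcal{F}}_p=(1+\epsilon\xi)\mathcal{F}_{\zeta_t(p)}$ at its four vertices. A generic triple of flags has trivial stabilizer, so adjacent tetrahedra have the same $\xi$. After conjugating by $1-\epsilon\xi$, each $\alpha(g)$ preserves all the flags $\mathcal{F}_{\zeta_t(p)}$ and is therefore zero.
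\end{proof}

\subsection{A formula for the growth of the torsion}

\begin{theorem}\label{thm:growth}
Let $\rho_t$ be a member of a positive family which factors through the fundamental group of a closed Dehn filling $M_\gamma$. Let $\ell_k$ be the translation length of the $k$-th core under $\rho_t$. Then every $V_j$, $j\geq1$, is acyclic on $M_\gamma$, and
\[ S(\rho_t)=F(t)-\frac{\pi}{2}\sum_k\ell_k. \]
\end{theorem}

\begin{proof}
For the moment let $t\in U$ be arbitrary, and let the $\gamma_k\in H_1(T_k;\Rbb)$ be arbitrary non-zero classes. Triangulate $M$. Enlarge $C_\ast(M;V_j)$ to a complex $K_\ast$ by adding, for each $k$, a generator of degree $2$ with boundary $w_k\otimes\gamma_k$ and a generator of degree $3$ with boundary $w_k\otimes T_k$.

Since $\rho_t$ is non-elementary, $H_0(M;V_j)$ and $H_3(M,\partial M;V_j)$ vanish, and so do $H_0(K_\ast)$ and $H_3(K_\ast)$. The dual of $H_1(K_\ast)$ consists of the classes with $\per_k(\gamma_k)=0$ for all $k$, and these vanish by Lemma \ref{lem:rigid}. The Euler characteristic is zero, so $K_\ast$ is acyclic. Its torsion $\mathcal{T}_j(t;\gamma)$ does not depend on the scaling of the $w_k$. It is a nowhere vanishing holomorphic function of $t$. We establish three properties of it.

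\emph{Changing a slope.}
The torsion is linear in each $\gamma_k$. Fix the other slopes and consider the ratio of its values at $\gamma_k=\lambda_k$ and $\gamma_k=\mu_k$. This holomorphic function on $U$ takes no real value, since $\mathcal{T}_j$ vanishes for no real slope. By \eqref{eqn:parabolic} it equals $\tau_k$ at $o$. By the Schwarz--Pick lemma, its value at a given $t$ lies in a compact subset of the upper half-plane independent of $j$. Changing one slope at a time, we obtain for fixed $t$ and $\gamma$
\begin{equation}\label{eqn:slope}
\log|\mathcal{T}_j(t;\gamma)|=\log|\mathcal{T}_j(t;\mu)|+O(1).
\end{equation}

\emph{An upper bound.}
Give $V_j$ its standard $\mathrm{SU}(2)$-invariant norm and scale the $w_k$ to unit length. In this paragraph, $C$ denotes constants independent of $j$ and locally uniform in $t$. We have $|\mathcal{T}_j|=\det'\partial_2/(\det'\partial_1\det'\partial_3)$, where $\det'$ is the product of the non-zero singular values. The matrices have size $O(j)$ and norm at most $e^{Cj}$.

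Choose $g_1,g_2\in\pi_1(M)$ acting as loxodromic elements with disjoint fixed points. Let $\eta_1^j$ and $\eta_2^j$ be their fixed vectors in $V_j$. Diagonalizing $g_i$, we see that any $x\in V_j$ lies within $e^{Cj}|(g_i-1)x|$ of the line $\Cbb\eta_i^j$. Evaluation at a root of the quadratic form $\eta_1$ shows that the angle between these two lines is at least $e^{-Cj}$. Hence $|x|\leq e^{Cj}\max_i|(g_i-1)x|$.

It follows that the coboundary on $0$-cochains has least singular value at least $e^{-Cj}$, both for the triangulation and for its dual graph. The first of these maps is the transpose of $\partial_1$. The second is the component of $\partial_3$ on the interior triangles, and the component on the boundary triangles then controls the added generators. So the non-zero singular values of $\partial_1$ and $\partial_3$ are at least $e^{-Cj}$, and
\begin{equation}\label{eqn:upper}
\log|\mathcal{T}_j(t;\mu)|\leq Cj^2.
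\end{equation}

\emph{Dehn filling.}
Suppose now that the $\gamma_k$ are slopes killed by $\rho_t$. By Lemma \ref{lem:basic}, each core $c_k$ acts as a loxodromic element. The manifold $M_\gamma$ is obtained from $M$ by attaching a 2-cell and a 3-cell to each torus. Thus $K_\ast$ is a subcomplex of $C_\ast(M_\gamma;V_j)$. The quotient is the sum of the isomorphisms $c_k-1$ of $V_j/\Cbb w_k$, placed in degrees $3$ and $2$. The eigenvalues of $c_k$ there have moduli $e^{\pm a\ell_k}$, $1\leq a\leq j$. So $V_j$ is acyclic on $M_\gamma$, and
\begin{equation}\label{eqn:filling}
\log|\Tor(M_\gamma;V_j)|=\log|\mathcal{T}_j(t;\gamma)|-\frac{j^2}{2}\sum_k\ell_k+O(j).
\end{equation}

It remains to show that the pluriharmonic functions $F_j=\pi j^{-2}\log|\mathcal{T}_j(\cdot\,;\mu)|$ converge to $F$. First let $U=D$. Theorem \ref{thm:muller} and the equations \eqref{eqn:NZ}, \eqref{eqn:slope} and \eqref{eqn:filling} give $F_j\to F$ at the holonomy of every long Dehn filling. By \eqref{eqn:upper} and Harnack's inequality, the $F_j$ form a normal family. If $F_\infty$ is a limit, then $F_\infty-F$ is real analytic and vanishes at all those holonomies.

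Given $y\in(\Cbb^\times)^r$ and $R\to\infty$, choose coprime pairs with $p_k+q_k\tau_k=2\pi iR/y_k+o(R)$. The corresponding holonomy is $u=y/R+o(1/R)$. The lowest non-zero homogeneous term of $F_\infty-F$, if there were one, would thus vanish at every such $y$. Hence $F_\infty=F$.

For a general $U$ we now know that $F_j\to F$ near $o$. Normality and analytic continuation give the convergence on all of $U$.
\end{proof}

\begin{remark}
If $p_ku_k+q_kv_k=2\pi i\kappa_k$ with $\kappa_k$ a positive integer, a change of peripheral basis gives
\begin{equation}\label{eqn:length}
\ell_k=\frac{|\Im(\bar u_kv_k)|}{2\pi\kappa_k}.
\end{equation}
Near the complete structure, $\rho_t$ is the holonomy of a cone structure on $M_\gamma$ with angles $\theta_k=2\pi\kappa_k$. By \cite{NZ}, Theorem \ref{thm:growth} then reads $S(\rho_t)=\vol(\rho_t)+\frac14\sum(\theta_k-2\pi)\ell_k$. The second term explains why a representation of smaller volume can have larger torsion.
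\end{remark}

\section{Counterexamples of order $N^3$}\label{sec:cubic}

\subsection{Proof of Theorem \ref{thm:dense}}

We work in the polydisc $D$. On its $k$-th coordinate axis, with coordinate $s=u_k$, we have $F=\vol(M)+\Im\psi_k(s)$, where $\psi_k(0)=0$ and $4\psi_k'=v_k-s\,dv_k/ds$.

The function $\psi_k$ is not identically zero. Otherwise $v_k=\tau_ks$ on the axis. But the axis maps into an algebraic curve of characters, cut out by requiring the other meridians to be parabolic. So $e^s$ and $e^{\tau_ks}$ would be algebraically dependent, which is impossible as $\tau_k\notin\Qbb$.

Write $\psi_k(s)=c_ks^{d_k}+\cdots$ with $c_k\neq0$ and $d_k$ even. The \emph{direction} of a slope on $T_k$ is $\omega=(p+q\tau_k)/|p+q\tau_k|$. Call it \emph{good} if
\[ \Im\big(c_k(i/\omega)^{d_k}\big)>0. \]
The good directions form an open set which has half the measure of the circle. Fix $k$ and a compact set $\Theta$ of good directions. We show that $M_\gamma$ satisfies the inequality of the theorem whenever all slopes are long and the direction $\omega$ of $\gamma_k$ lies in $\Theta$. Primitive lattice vectors are equidistributed in the plane, so this gives the proportion $1-2^{-r}$.

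Define $G:D\to\Cbb^r$ by
\[ G_m(u)=\frac{p_mu_m+q_mv_m}{p_m+q_m\tau_m}=u_m+\frac{q_m}{p_m+q_m\tau_m}(v_m-\tau_mu_m). \]
The last fraction has modulus at most $1/\Im\tau_m$, so $G_m(u)=u_m(1+O(|u|))$ uniformly in $\gamma$. Thus $G$ has a uniformly Lipschitz inverse on a ball independent of $\gamma$. The inverse preserves the coordinate axes and satisfies $G^{-1}(y)=y+O(|y|^2)$.

Let $y$ be the point of the $k$-th axis with coordinate $i\varepsilon/\omega$. Then
\[ F(G^{-1}(y))=\vol(M)+\varepsilon^{d_k}\Im\big(c_k(i/\omega)^{d_k}\big)+O(\varepsilon^{d_k+1}). \]
Fix a small $\varepsilon>0$ and $\eta>0$, depending only on $M$ and $\Theta$, for which this exceeds $\vol(M)+2\eta$.

Let $\kappa_k$ be an odd integer nearest to $\varepsilon|p_k+q_k\tau_k|/2\pi$, and let $\kappa_m=1$ for $m\neq k$. Put $y'_m=2\pi i\kappa_m/(p_m+q_m\tau_m)$ and $u=G^{-1}(y')$. Then $p_mu_m+q_mv_m=2\pi i\kappa_m$ and $u_m\neq0$ for all $m$. The peripheral groups are therefore diagonalizable, and $\rho_u$ factors through $\pi_1(M_\gamma)$.

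As the slopes become long, $y'-y\to0$. Also $\kappa_k\to\infty$ and $u_m\to0$ for $m\neq k$, so all $\ell_m$ tend to zero by \eqref{eqn:length}. For long slopes, Theorem \ref{thm:growth} gives
\[ S(\rho_u)>\vol(M)+\eta>\vol(M_\gamma). \]

Finally, the holonomy of $M_\gamma$ lifts to $\SL_2(\Cbb)$, and the lift of its restriction to $\pi_1(M)$ extends over $D$. In that lift the eigenvalues of $\gamma_m$ are $-\exp(\pm(p_mu_m+q_mv_m)/2)$. They equal $1$ at our point because $\kappa_m$ is odd. So $\rho_u$ lifts on $M_\gamma$, and \eqref{eqn:cubic} completes the proof. \qed

\begin{remark}
For the figure-eight knot, $v=2\sqrt3\,i\,u+\frac{2i}{\sqrt3}u^3+\cdots$ and $\psi(u)=-\frac{i}{4\sqrt3}u^4+\cdots$. The good slopes are those with $2\sqrt3(\sqrt2-1)<|p/q|<2\sqrt3(\sqrt2+1)$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:unbounded}}

Let $M$ be the figure-eight knot exterior, whose volume is less than $2.03$. Its triangulation by two tetrahedra has the gluing equation
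\begin{equation}\label{eqn:gluing}
z(1-z)\,w(1-w)=1,
\end{equation}
with $u=\log w+\log(1-z)$ and $v=2\log z+2\log(1-z)$ \cite[Chapter 4]{Th}. Let $U$ be the set of solutions with $\Im z,\Im w>0$. The function $z(1-z)$ identifies $U$ with $\Cbb\setminus((-\infty,\frac14]\cup[4,\infty))$. So $U$ is simply connected and carries a positive family.

Let $\mathcal{Q}$ be the region where $\Re w>\frac12$, $\Im w>0$ and $|w|$ is large. The small root $z=-w^{-2}+O(w^{-3})$ of \eqref{eqn:gluing} has $\Im z>0$ there, so we regard $\mathcal{Q}$ as a subset of $U$. On $U$ the four principal logarithms in \eqref{eqn:gluing} add up to zero, and $\log(1-w)=\log w-\pi i+\log(1-1/w)$. Therefore, on $\mathcal{Q}$,
\begin{align}\label{eqn:end}
\begin{split}
4u+v&=2\pi i+4\log(1-z)-2\log(1-1/w)\\
&=2\pi i+2w^{-1}+5w^{-2}+O(w^{-3}).
\end{split}
\end{align}
It follows that $v\,du-u\,dv=2\pi i\,du+O(|w|^{-2}\log|w|)\,dw$, and hence $F=\frac\pi2\log|w|+O(1)$ on $\mathcal{Q}$.

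For a large odd $n$, we solve $4u+v=2\pi i(n-2)/n$ by inverting \eqref{eqn:end}. The solution has $w=\frac{in}{2\pi}+\frac52+O(1/n)$, so it is a point $t_n\in\mathcal{Q}$. It satisfies
\begin{equation}\label{eqn:tn}
F(t_n)=\frac\pi2\log n+O(1),\qquad \Re u(t_n)=\log n+O(1).
\end{equation}

\subsubsection{Non-Haken manifolds}
Fix $n$ with $F(t_n)>3\pi K$, and choose integers $\kappa_q$ with $\kappa_q/q\to(n-2)/n$. As $q\to\infty$, the functions $((4q+1)u+qv)/\kappa_q-2\pi i$ converge to a non-constant function which vanishes at $t_n$. By Hurwitz's theorem they have zeros converging to $t_n$. These zeros give representations of $\pi_1(\M_q)$, which lift to $\SL_2(\Cbb)$ since $H_1(\M_q;\Zbb)$ has odd order.

The core lengths tend to zero by \eqref{eqn:length}. By Theorem \ref{thm:growth}, the values of $S$ converge to $F(t_n)$. For large $q$ the manifold $\M_q$ is hyperbolic and non-Haken \cite[Chapter 4]{Th}. Part (a) follows from \eqref{eqn:cubic}.

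\subsubsection{Galois conjugates}
We use a cyclotomic form of Hilbert's irreducibility theorem. Let $\Qbb^c$ be the field generated by all roots of unity.

\begin{theorem}[\cite{DZ}]\label{thm:DZ}
Let $\Phi\in\Qbb^c[X,Y]$ have positive degree in $Y$, and suppose that $\Phi(X^m,Y)$ is irreducible over $\Qbb^c$ for all $m\geq1$. Then $\Phi(\zeta,Y)$ is irreducible over $\Qbb^c$ for all but finitely many roots of unity $\zeta$.
\end{theorem}

The curve \eqref{eqn:gluing} has genus one. Its smooth completion has four more points $Z_0,Z_1,W_0,W_1$, at which $z=0$, $z=1$, $w=0$ and $w=1$, respectively. For $a=0,1$ we have
\[ \mathrm{div}(z-a)=2Z_a-W_0-W_1,\qquad \mathrm{div}(w-a)=2W_a-Z_0-Z_1. \]
So the function
\[ x=e^{(4u+v)/2}=\frac{w(1-z)^2}{1-w} \]
has divisor $4Z_1-4W_1$. If it were a square, then $2Z_1\sim2W_1\sim Z_0+Z_1$, which is impossible in genus one. Thus $x$ is not a proper power in $\overline{\Qbb}(z,w)$, and $X^m-x$ is irreducible over this field for all $m$.

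Consequently, Theorem \ref{thm:DZ} applies to the minimal polynomial of a primitive element of $\Qbb(z,w)/\Qbb(x)$. For all but finitely many roots of unity $\zeta$, the fibre $x^{-1}(\zeta)$ is a single Galois orbit over $\Qbb^c$.

For large $n$, the solution of $4u+v=2\pi i/n$ near $o$ is the holonomy of a closed hyperbolic orbifold $\mathcal{O}_n$. This is the $4$-surgery with cone angle $2\pi/n$ along the core. There $x=e^{\pi i/n}$, while $x(t_n)=e^{\pi i(n-2)/n}$. For odd $n$ both are primitive $2n$-th roots of unity. Hence for large odd $n$ the two solutions of \eqref{eqn:gluing} are Galois conjugate. So are their representations, which are given by rational functions of $z$ and $w$ over $\Qbb$.

By Selberg's lemma, $\mathcal{O}_n$ has a manifold cover $\M$ of some finite degree $d$, and $\vol(\M)<2.03\,d$. The manifold $\M$ is a Dehn filling of a cover of $M$ of degree $d$. Our family restricts to a positive family on that cover, whose function \eqref{eqn:F} is $d\cdot F$. The restriction $\rho$ of $\rho_{t_n}$ is a Galois conjugate of the holonomy of $\M$, so it lifts to $\SL_2(\Cbb)$.

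The core of $\mathcal{O}_n$ is represented by the meridian of the knot, and the cores of $\M$ cover it with total degree $d/n$. Theorem \ref{thm:growth} and \eqref{eqn:tn} give
\[ S(\rho)=d\Big(F(t_n)-\frac{\pi}{2n}\Re u(t_n)\Big)=d\Big(\frac\pi2\log n+O(1)\Big). \]
Thus $S(\rho)/\vol(\M)\to\infty$ as $n\to\infty$, and (b) follows from \eqref{eqn:cubic}. \qed

\section{A counterexample of exponential order}\label{sec:exp}

In this section, we prove Theorem \ref{thm:exp}. We link $N-1$ representations of dimension two into a chain, arranged so that the logarithms of the eigenvalues are multiplied by $6$ at each link. The torsion is computed by a Mayer--Vietoris argument, as was done in rank two for connected sums of knots in \cite{PY}. The notation of Sections \ref{sec:torsion} and \ref{sec:cubic} is no longer in force.

\subsection{Two knot exteriors}

Let $E_1$ be the exterior of the figure-eight knot, and let $E_2,E_3,E_4$ be copies of the exterior of the $(3,4)$-torus knot. We write $\mu$ and $\lambda$ for a meridian and a canonical longitude. The torus knot group is $\langle a,b\mid a^3=b^4\rangle$. Its meridian is conjugate to $ab^{-1}$, and we orient $\lambda$ so that the central element $h=a^3$ equals $\mu^{12}\lambda$.

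For a representation $\sigma$ and $x\in\Cbb^\times$, let $\sigma\otimes x$ be the twist by the character $\mu\mapsto x$. Fox calculus gives the following standard formulas, up to signs and determinants of group elements. For the torus knot and a module $V$ on which $h-1$ is invertible,
\begin{equation}\label{eqn:seifert}
\Tor(E_k;V)=\frac{\det(h-1)}{\det(a-1)\det(b-1)}.
\end{equation}
For the figure-eight knot and an irreducible $\SL_2(\Cbb)$-representation $\sigma$ with meridian eigenvalues $m^{\pm1}$,
\begin{equation}\label{eqn:alex}
\Tor(E_1;x)=\frac{x^2-3x+1}{x-1},\qquad \Tor(E_1;\sigma\otimes x)=x^2-2(m+m^{-1})x+1.
\end{equation}
In each case the module is acyclic if the expression is finite and non-zero.

By the intermediate value theorem, there is a real number $t>1$ with
\begin{equation}\label{eqn:t}
t+t^{-1}=t^8+t^{-8}-t^4-t^{-4}-2.
\end{equation}
We fix it. The number $y=t^4+t^{-4}$ satisfies $y^2-y-4>2$, so $y>3$.

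\begin{lemma}\label{lem:blocks}
Let $H=\mathrm{diag}(1,-1)$. The following irreducible $\SL_2(\Cbb)$-representations exist.
\begin{enumerate}
\item[(i)] A representation $\sigma$ of $\pi_1(E_1)$ with $\sigma(\lambda)=t^H$ and $\sigma(\mu)=t^{-2H}$, for a suitable orientation of $\lambda$.
\item[(ii)] For each $s>0$, a representation $\sigma$ of the torus knot group with $\sigma(h)=1$, $\sigma(\lambda)=t^{sH}$ and $\sigma(\mu)=t^{-sH/12}$.
\end{enumerate}
In both cases $H\otimes\lambda$ and $H\otimes\partial E_k$ form a basis of $H_\ast(E_k;\gf_\sigma)$, and $H\otimes\mu=\beta\,H\otimes\lambda$. In (i) we have $-1<\beta<0$. In (ii) we have $\beta=-1/12$, and the absolute value of the torsion in this basis does not depend on $s$.
\end{lemma}

\begin{proof}
For (i) we use the formulas in \cite[\S 5.2]{GKY}. The Riley polynomial at $m=t^{-2}$ is quadratic with discriminant $(y-3)(y+1)\neq0$. It gives a family of representations with $m$ as a local parameter. The longitude eigenvalue $l$ satisfies $l+l^{-1}=m^4+m^{-4}-m^2-m^{-2}-2$, so $l=t^{\pm1}$ by \eqref{eqn:t}. We orient $\lambda$ so that $l=t$. With $\theta=\log t$, differentiation gives
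\[ \frac{d\log m}{d\log l}=-\frac{\sinh\theta}{4\sinh8\theta-2\sinh4\theta}\in(-1,0). \]

For (ii), take $\sigma(a)$ and $\sigma(b)$ of orders $3$ and $4$. The trace of $\sigma(ab^{-1})$ can be prescribed freely, and $l=m^{-12}$ along this family.

Both knots are fibred, and $\sigma$ is irreducible on the fibre because $\mathrm{tr}\,\sigma(\lambda)\neq2$. So the torsion of $\gf_\sigma\otimes x$ is the characteristic polynomial of the monodromy on the first homology of the fibre. By \cite[\S5.2]{GKY} and \eqref{eqn:seifert}, in the two cases it equals, up to a unit,
\[ (x-1)(x^2-(2y+1)x+1)\qquad\text{and}\qquad\frac{(x^{12}-1)^2}{(x^3-1)(x^3+1)^2}. \]
Both have a simple zero at $x=1$. Hence $H_1$ and $H_2$ are one-dimensional, and $H\otimes\partial E_k$ spans $H_2$.

The tangent vector of the family pairs with $H\otimes\mu$ and $H\otimes\lambda$ in the ratio $d\log m:d\log l$. So $H\otimes\lambda\neq0$ and $\beta=d\log m/d\log l$. By Yamaguchi's theorem \cite{Ya}, the torsion in our basis is, up to sign, the derivative of the above polynomial at $x=1$. In (ii) it is independent of $s$.
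\end{proof}

\subsection{A chain of representations}

Let $P$ be the product of a four-holed sphere and a circle. Write $f$ for the circle, and $c_1,\dots,c_4$ for boundary loops of the sphere with $c_1c_2c_3c_4=1$. Glue $E_k$ to the $k$-th boundary torus $T_k$ so that
\[ (\lambda_1,\lambda_2,\lambda_3,\lambda_4)=(c_1,c_2,c_3,c_4f),\qquad f=\mu_k\lambda_k^{\nu_k}, \]
where $(\nu_1,\nu_2,\nu_3,\nu_4)=(0,-2,-2,1)$. The result is a closed orientable Haken manifold $\M_0$. In its first homology each $\lambda_k$ vanishes, hence so do $f=\lambda_1\lambda_2\lambda_3\lambda_4$ and each $\mu_k$. Thus $\M_0$ is an integral homology sphere.

Let $N\geq4$. Put
\[ s_0=s_N=0,\qquad s_e=6^{e-1}\ \ (1\leq e\leq N-1),\qquad d_i=s_i-s_{i-1}\ \ (1\leq i\leq N). \]
Then $d_N<0<d_1<\dots<d_{N-1}$. Assign each $e\in\{1,\dots,N-1\}$ to a knot exterior $E_{k(e)}$ as follows: $k(1)=1$ and $k(N-1)=4$, while the other $e$ have $k(e)=2$ if $e$ is even and $k(e)=3$ if $e$ is odd. Consecutive indices go to different exteriors.

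Let $H_e$ be the diagonal $N\times N$ matrix with entries $1,-1$ in positions $e,e+1$ and zeros elsewhere. Define a diagonal representation $\rho$ of $\pi_1(P)$ by
\[ \rho(\lambda_k)=\prod_{k(e)=k}t^{s_eH_e},\qquad\text{so that}\quad\rho(f)=\mathrm{diag}(t^{d_1},\dots,t^{d_N}). \]
On the coordinate plane $B_e$ with indices $e,e+1$, the element $f$ acts as
\[ t^{(d_e+d_{e+1})/2}\cdot t^{n_eH},\qquad n_e=s_e-\tfrac12(s_{e-1}+s_{e+1}). \]
We have $n_1=-2$, $n_e=-\frac{25}{12}s_e$ for $1<e<N-1$, and $n_{N-1}=\frac{11}{12}s_{N-1}$. In particular,
\begin{equation}\label{eqn:ne}
n_e=\big(\nu_{k(e)}-\tfrac1{12}\big)s_e\qquad(e\geq2).
\end{equation}

So the action of $\pi_1(T_{k(e)})$ on $B_e$ extends over $E_{k(e)}$ as $\sigma_e\otimes t^{(d_e+d_{e+1})/2}$, where $\sigma_e$ is given by Lemma \ref{lem:blocks}. If the $i$-th coordinate line lies in no $B_e$ with $k(e)=k$, we let $\pi_1(E_k)$ act on it by the character $\mu_k\mapsto t^{d_i}$. This defines
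\[ \rho:\pi_1(\M_0)\to\SL_N(\Cbb). \]
It is irreducible. Indeed, $\rho(f)$ has distinct eigenvalues, so an invariant subspace is a sum of coordinate lines. As $\sigma_e$ is irreducible, the subspace contains the $e$-th line if and only if it contains the next one.

\subsection{Computation of the torsion}

\begin{lemma}\label{lem:big}
The representation $\rho$ is regular, and
\[ \log|\Tor(\M_0;\gf_\rho)|\geq 2\cdot6^{N-2}\log t-O(N^2). \]
\end{lemma}

\begin{proof}
We cut $\M_0$ along the four tori. Below, $c$ denotes positive constants independent of $N$. Let $\hf$ be the space of traceless diagonal matrices. Let $\hf_k$ be the span of the $H_e$ with $k(e)=k$, and let $\zf_k$ be its orthogonal complement in $\hf$. Then $\hf=\bigoplus_k\hf_k$.

\emph{The piece $P$ and the tori.}
Here $\gf_\rho$ is the sum of the trivial module $\hf$ and the root spaces. The element $f$ acts on a root space by $x=t^{d_i-d_{i'}}\neq1$, so the root spaces are acyclic. A pair of opposite root spaces has torsion of modulus $1$ on each torus, and of modulus $|x+x^{-1}-2|^2\geq c$ on $P$. For $(i,i')=(N-1,N)$ the latter is at least $c\,t^{2\cdot6^{N-2}}$.

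\emph{The knot exteriors.}
On $E_k$ the space $\Cbb^N$ is a sum of planes and lines. Each summand $B$ has the form $\sigma\otimes t^{d(B)}$, with $\sigma$ trivial for a line. The exponents $d(B)$ lie in $\frac12\Zbb$ and are distinct. To see this, note that for $e<N-1$ the exponent of $B_e$ lies strictly between $d_e$ and $d_{e+1}$. The exponent of $B_{N-1}$ is negative, whereas the lines on $E_4$ have positive exponents. We have
\[ \gf_\rho=\zf_k\oplus\bigoplus_{k(e)=k}\gf_{\sigma_e}\oplus\bigoplus_{\{B,B'\}}\big(\mathrm{Hom}(B,B')\oplus\mathrm{Hom}(B',B)\big), \]
where the last sum runs over pairs of distinct summands.

Each term of the last sum is acyclic, with torsion of modulus at least $c$. Put $x=t^{|d(B)-d(B')|}\geq t^{1/2}$. For $k\geq2$, the eigenvalues of $h$, $a$ and $b$ have moduli $x^{\pm12}$, $x^{\pm4}$ and $x^{\pm3}$. By \eqref{eqn:seifert}, the torsion is a product of at most four factors, each of modulus at least $x^5(1-x^{-12})^2/16$. For $k=1$, the exponents are $3,d_3,\dots,d_N$, which differ by at least $27$. Then $x\geq t^{27}$ with $t^4>2.6$, and the claim follows from \eqref{eqn:alex}.

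\emph{The Mayer--Vietoris sequence.}
By the above and Lemma \ref{lem:blocks}, the map from $H_\ast(T_k;\gf_\rho)=\hf\otimes H_\ast(T_k)$ to $H_\ast(E_k;\gf_\rho)$ is onto. Its kernel in degrees $0$, $1$ and $2$ is, respectively,
\[ \hf_k,\qquad (\zf_k\otimes\lambda_k)\oplus\bigoplus_{k(e)=k}\Cbb\,H_e\otimes(f-\beta_e\lambda_k),\qquad \zf_k\otimes T_k. \]
Here $-1<\beta_1<0$, and for $e\geq2$ we have $\beta_e=\nu_{k(e)}-\frac1{12}=n_e/s_e$ by \eqref{eqn:ne}. The module $\gf_\rho$ is acyclic on $\M_0$ exactly when the sum of these kernels maps isomorphically to $\hf\otimes H_\ast(P)$.

In degree $0$ this is the equality $\hf=\bigoplus\hf_k$. In degree $2$ the target is $\hf^4$ modulo the diagonal. The map is injective because $\bigcap\zf_k=0$, and both sides have dimension $3(N-1)$.

In degree $1$, the $\lambda_k$ form a basis of $H_1(P)$, with $f=\sum\lambda_k$. Let $\alpha_e$ be the simple root $X\mapsto X_{ee}-X_{e+1,e+1}$. The map $\sum X_k\otimes\lambda_k\mapsto(\alpha_e(X_{k(e)}))_e$ identifies the quotient by $\bigoplus\zf_k\otimes\lambda_k$ with $\Cbb^{N-1}$. The remaining generators become the columns of the tridiagonal matrix $J$ with
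\[ J_{ee}=2-2\beta_e,\qquad J_{e,e\pm1}=-1. \]
The vector $(s_e)$ is annihilated by every row of $J$ except the first, on which it takes the value $-4-2\beta_1$. The $(1,N-1)$ cofactor of $J$ equals $1$, so Cramer's rule gives
\[ \det J=-\frac{4+2\beta_1}{6^{N-2}}\neq0. \]
Hence $\rho$ is regular.

\emph{The product.}
Choose bases of the $\zf_k$ with integer entries of modulus at most $2$. For the trivial summands, use these bases and the $H_e$, tensored with integral homology bases. These summands then have torsion $\pm1$ on $P$, $T_k$ and $E_k$. By Lemma \ref{lem:blocks}, the summands $\gf_{\sigma_e}$ contribute $e^{O(N)}$ in total.

The torsion of the Mayer--Vietoris sequence is an alternating product of $\det J$, a power of $2$ with exponent $O(N)$, and boundedly many non-zero determinants of integer matrices with size and entries $O(N)$. The logarithm of its modulus is therefore $O(N\log N)$. All other factors are at least $c$, and there are $O(N^2)$ of them. One of them is at least $c\,t^{2\cdot6^{N-2}}$. The lemma follows from the multiplicativity of the torsion.
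\end{proof}

\subsection{Proof of Theorem \ref{thm:exp}}

We pass to a hyperbolic manifold by the following result, which is the main theorem of \cite{AKMR} for the trivial group action.

\begin{theorem}[\cite{AKMR}]
For every closed oriented 3-manifold $\M_0$ there is an invertible cobordism from $\M_0$ to a closed hyperbolic 3-manifold $\M$ which is a homology cobordism with coefficients in $\Zbb[\pi_1(\M_0)]$.
\end{theorem}

Invertibility means that the cobordism is the lower part of $\M_0\times[0,1]$, split along $\M$. The projection gives a map $\varphi:\M\to\M_0$ of degree one, which induces an isomorphism on homology with coefficients in $\Zbb[\pi_1(\M_0)]$. In particular, $\M$ is an integral homology sphere. It does not depend on $N$.

The map $\varphi$ is onto on fundamental groups, so $\varphi^\ast\rho$ is irreducible. The induced map of free $\Zbb[\pi_1(\M_0)]$-complexes is a chain homotopy equivalence. It is simple, because the fundamental group of a Haken manifold has trivial Whitehead group \cite{Wa}. Hence $\varphi^\ast\rho$ is regular and
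\[ |\Tor(\M;\gf_{\varphi^\ast\rho})|=|\Tor(\M_0;\gf_\rho)|. \]
Lemma \ref{lem:big} now gives the theorem. \qed

\section{Further directions}\label{sec:further}

We know of no closed hyperbolic 3-manifold for which Conjecture \ref{conj:intro} holds. Our methods do not reach every manifold, and it is natural to ask whether $\E_N(\M)/N^3$ is always unbounded. The non-Haken case is of particular interest, since the construction in Section \ref{sec:exp} depends on a splitting along tori.

The prediction \eqref{eqn:BH} in a fixed genus also remains open. By Remark \ref{rmk:fixed}, any proof of it for all $\M$ must explain a cancellation between the geometric Galois orbit and the other characters.

On the physical side, the representations in Theorem \ref{thm:dense} are Bethe vacua whose contributions have logarithm of order $N^3$, with the explicit coefficient given by Theorem \ref{thm:growth}. One would like to identify saddle points of M-theory dual to them. Their internal geometry should involve a hyperbolic cone structure on $\M$ whose angles are multiples of $2\pi$.

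\end{document}
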